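\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\vn}{{\vec n}}
\newcommand{\ve}{\vec e}
\newcommand{\vx}{\vec x}
\newcommand{\vs}{\vec s}
\newcommand{\vd}{\vec\delta}
\newcommand{\fl}{{\lfloor m\vx\rfloor}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Conservation laws and the recurrence coefficients limits for MOP]
{Conservation Laws and the Differential Equations for the Limits of
Nearest-Neighbor Recurrence Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aptekarev and Kozhan proved that the ray limits of the nearest-neighbor
recurrence coefficients of multiple orthogonal polynomials solve a system of
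partial differential equations, provided that the limits are piecewise smooth
and are approached at the rate $o(1/|\vn|)$. We give a short proof that needs
no rate: the compatibility conditions are discrete conservation laws, and such
laws survive the passage to the limit.

We also show that the rate condition fails for Angelesco systems with positive
continuous weights.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Orthogonal polynomials on the real line}
The monic orthogonal polynomials of a single measure on $\bbR$ are generated by
a recurrence
\[
zP_n(z)=P_{n+1}(z)+b_nP_n(z)+a_nP_{n-1}(z).
\]
The measures for which $a_n$ and $b_n$ converge form the \emph{Nevai class},
see \cite{Simon}. In this setting the limits are just two numbers. For several
measures the index runs over a lattice, and the limits become functions of the
direction in which it tends to infinity.

\subsection{Multiple orthogonal polynomials and the compatibility conditions}
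Let $\mu_1,\dots,\mu_d$, $d\ge2$, be measures on $\bbR$ with finite moments. We
write $|\vec v|$ for the sum of the coordinates of $\vec v$, and
$\ve_1,\dots,\ve_d$ for the standard basis of $\bbR^d$. The \emph{multiple
orthogonal polynomial} (MOP) $P_\vn$, $\vn\in\bbZ_+^d$, is the monic polynomial
of least degree such that
\[
\int P_\vn(x)\,x^k\,d\mu_j(x)=0,\qquad 0\le k<n_j,\quad 1\le j\le d.
\]
The system $\{\mu_j\}_{j=1}^d$ is \emph{perfect} if $\deg P_\vn=|\vn|$ for
every $\vn$. In that case one has the nearest-neighbor recurrence relations
(NNRR) \cite{Ismail,VA}
\begin{equation}\label{NNRR}
zP_\vn(z)=P_{\vn+\ve_j}(z)+b_{\vn,j}P_\vn(z)
+\sum_{k=1}^d a_{\vn,k}P_{\vn-\ve_k}(z),\qquad 1\le j\le d,
\end{equation}
where $a_{\vn,k}=0$ if $n_k=0$. Given $i\ne j$, we abbreviate
\[
\Delta_if_\vn:=f_{\vn+\ve_i}-f_\vn,\qquad
a_\vn:=\sum_{k=1}^d a_{\vn,k},\qquad c_\vn:=b_{\vn,i}-b_{\vn,j}.
\]
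Van Assche \cite[Theorem~3.2]{VA} showed that every perfect system obeys the
\emph{compatibility conditions}
\begin{align}
\label{CC1}
&\Delta_jb_{\vn,i}=\Delta_ib_{\vn,j},\\
\label{CC2}
&b_{\vn+\ve_j,i}\,b_{\vn,j}-b_{\vn+\ve_i,j}\,b_{\vn,i}
 =\Delta_ja_\vn-\Delta_ia_\vn,\\
\label{CC3}
&a_{\vn+\ve_i,j}\,c_{\vn-\ve_j}=a_{\vn,j}\,c_\vn,\qquad n_j\ge1.
\end{align}
They are studied as a discrete integrable system in \cite{ADVA}. Our proof uses
no other property of MOPs.

\subsection{Limits of the recurrence coefficients}\label{ss:limits}
Directions in the lattice are labeled by the points of the simplex
$S_{d-1}:=\{\vs\in[0,1]^{d-1}:|\vs|\le1\}$ through the map
\[
\vec\sigma(\vx):=(x_1,\dots,x_{d-1})/|\vx|,
\qquad \vx\in[0,\infty)^d\setminus\{\vec 0\}.
\]

\begin{definition}[\cite{AK}]
A perfect system is in the multiple Nevai class if there are functions
$A_j,B_j:S_{d-1}\to\bbR$, $1\le j\le d$, such that
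$a_{\vn,j}\to A_j(\vs)$ and $b_{\vn,j}\to B_j(\vs)$ whenever $|\vn|\to\infty$
and $\vec\sigma(\vn)\to\vs$.
\end{definition}

The basic examples come from \emph{Angelesco systems}, in which the measures
are supported on disjoint intervals. For positive analytic weights, Aptekarev,
Denisov and Yattselev proved that the limits exist in the interior of
$S_{d-1}$ \cite{ADY1} and, when $d=2$, on the whole of it
\cite[Theorem~1.2]{ADY2}.

Aptekarev and Kozhan \cite[Theorem~3]{AK} (see \cite{AK0} for $d=2$) discovered
that $A_j$ and $B_j$ satisfy the system \eqref{PDE1}--\eqref{PDE3} below. Their
theorem has two hypotheses.

\smallskip
\textbf{(i)} $S_{d-1}$ is a finite union of closed sets $D_k$, each the closure
of its interior. All $A_j,B_j$ are $C^1$ in $\operatorname{Int}(D_k)$, and
their gradients extend continuously to $D_k$.

\smallskip
\textbf{(ii)} The piecewise multilinear interpolants of the coefficients with
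$|\vn|=m$ differ from $A_j$ and $B_j$ by $o(1/m)$, uniformly on $S_{d-1}$. At
the interpolation nodes this reads
\begin{equation}\label{rate}
a_{\vn,j}=A_j(\vec\sigma(\vn))+o(1/|\vn|),\qquad
b_{\vn,j}=B_j(\vec\sigma(\vn))+o(1/|\vn|).
\end{equation}

\smallskip
\noindent
The proof in \cite{AK} constructs the interpolants, shows that their gradients
converge, and obtains expansions with uniform remainders one coordinate at a
time. These expansions are then substituted into \eqref{CC1}--\eqref{CC3}.
Yattselev \cite{Y} later observed that the known asymptotics do not give the
rate in (ii). He derived the equations for two Angelesco measures with analytic
weights from his asymptotic analysis of that case. We are not aware of another
proof of the general theorem.

Our proof has no interpolants and no remainder estimates, and it does not use
(ii). Each of \eqref{CC1}--\eqref{CC3} can be written as a conservation law
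$\Delta_iu=\Delta_jv$. Summation by parts moves the differences onto a test
function, after which the convergence of $u$ and $v$ is all that is needed.
This way of passing to the limit is the classical argument of Lax and Wendroff
\cite{LW} for conservative difference schemes. The logarithmic form of
\eqref{CC3} that we use already appears in \cite[Section~3]{VA}. What we add
is that \eqref{CC2} is an exact conservation law too, so that the argument
applies to the whole system.

Section~\ref{s:PDE} contains the main theorem and its proof. It ends with a
still shorter argument, which is available if one keeps (ii).
Section~\ref{s:special}, on which the proof does not depend, records the case
$d=2$ and shows that (ii) fails for the basic examples.

\section{Differential equations for the limits of NNRR coefficients}
\label{s:PDE}

\subsection{Homogeneous coordinates}
Let $\vd_1,\dots,\vd_{d-1}$ be the standard basis of $\bbR^{d-1}$, and put
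$\vd_d:=\vec0$. We regard a function $F$ on $S_{d-1}$ also as a function of
$\vx\in(0,\infty)^d$, by writing $F(\vx):=F(\vec\sigma(\vx))$. Let $\nabla$ be
the gradient in $\vs$, and let $\partial_i:=\partial/\partial x_i$. Since
$\partial_i\vec\sigma=(\vd_i-\vec\sigma)/|\vx|$, the chain rule gives
\begin{equation}\label{chain}
|\vx|\,\partial_iF(\vx)=\nabla F(\vs)\cdot(\vd_i-\vs),
\qquad \vs=\vec\sigma(\vx),\quad 1\le i\le d.
\end{equation}

Let $f_\vn$ be defined on a subset of $\bbZ_+^d$, and let
$\Omega\subset(0,\infty)^d$ be open. We write $f\rightsquigarrow F$ on $\Omega$
if, along every sequence of pairs $(m,\vn)$ with $m\to\infty$ and
$\vn/m\to\vx\in\Omega$, the value $f_\vn$ is eventually defined and tends to
$F(\vx)$. This relation is preserved by continuous operations and by a fixed
shift of $\vn$. In the multiple Nevai class, $a_{\vn,j}\rightsquigarrow A_j$
and $b_{\vn,j}\rightsquigarrow B_j$ on $(0,\infty)^d$.

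\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\{\mu_j\}_{j=1}^d$ be in the multiple Nevai class, and let
$G\subset S_{d-1}$ be an open subset of $\bbR^{d-1}$ on which all $A_j,B_j$ are
continuously differentiable. Then for all $\vs\in G$ and $i\ne j$,
\begin{align}
\label{PDE1}
&\nabla B_i\cdot(\vd_j-\vs)=\nabla B_j\cdot(\vd_i-\vs),\\
\label{PDE2}
&B_j\,\nabla B_j\cdot(\vd_i-\vs)-B_i\,\nabla B_i\cdot(\vd_j-\vs)
 =\Big(\sum_{l=1}^d\nabla A_l\Big)\cdot(\vd_j-\vd_i),\\
\label{PDE3}
&A_j\,\nabla(B_i-B_j)\cdot(\vs-\vd_j)+(B_i-B_j)\,\nabla A_j\cdot(\vd_i-\vs)=0.
\end{align}
\end{theorem}

\noindent\textbf{Remarks.}
\textbf{1)} Under (i), the choice $G=\operatorname{Int}(D_k)$ gives
\cite[Theorem~3]{AK}, with hypothesis (ii) removed.

\noindent\textbf{2)} The equations then extend to the whole of $D_k$, with the
gradients extended as in (i), because $A_j$ and $B_j$ are continuous on
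$S_{d-1}$. Indeed, the Definition gives $|a_{\vn,j}-A_j(\vs)|\le\varepsilon$
for all large $|\vn|$ with $\vec\sigma(\vn)$ near $\vs$. Hence $A_j$ is within
$\varepsilon$ of $A_j(\vs)$ near $\vs$, and the same goes for $B_j$.

\subsection{Convergence of conservation laws}

\begin{lemma}[cf.~\cite{LW}]\label{lm:LW}
Let $u\rightsquigarrow U$ and $v\rightsquigarrow V$ on $\Omega$, with
$U,V\in C^1(\Omega)$. If $\Delta_iu_\vn=\Delta_jv_\vn$ wherever both sides are
defined, then $\partial_iU=\partial_jV$ on $\Omega$.
\end{lemma}

\begin{proof}
Fix $\vx_0\in\Omega$. The step functions $u_\fl$ and $v_\fl$, with integer
parts taken in each coordinate, tend pointwise to $U$ and $V$. On a small ball
about $\vx_0$ they are defined and uniformly bounded for large $m$, since
otherwise convergence would fail along a sequence with $\vn/m\to\vx_0$. For a
$C^1$ function $\varphi$ with compact support in this ball, a shift of the
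variable and dominated convergence give
\[
m\int(\Delta_iu)_\fl\,\varphi(\vx)\,d\vx
=\int u_\fl\,\frac{\varphi(\vx-\ve_i/m)-\varphi(\vx)}{1/m}\,d\vx
\;\longrightarrow\;-\int U\,\partial_i\varphi=\int\varphi\,\partial_iU.
\]
The left-hand side is unchanged when $\Delta_iu$ is replaced by $\Delta_jv$, so
it also tends to $\int\varphi\,\partial_jV$. As $\varphi$ is arbitrary,
$\partial_iU=\partial_jV$ on the ball.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $\Omega:=\{\vx\in(0,\infty)^d:\vec\sigma(\vx)\in G\}$, $A:=\sum_lA_l$ and
$C:=B_i-B_j$. By \eqref{chain}, equations \eqref{PDE1}--\eqref{PDE3} say that
on $\Omega$
\begin{equation}\label{hom}
\partial_jB_i=\partial_iB_j,\qquad
\partial_j\big(A+\tfrac12B_i^2\big)=\partial_i\big(A+\tfrac12B_j^2\big),\qquad
C\,\partial_iA_j=A_j\,\partial_jC.
\end{equation}

The first equation is Lemma~\ref{lm:LW} applied to \eqref{CC1}.

For the second, let $\eta$ be the common value of the two sides of \eqref{CC1}.
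The left-hand side of \eqref{CC2} equals
\[
\eta\,(b_{\vn,j}-b_{\vn,i})
=\tfrac12\big[(b_{\vn,j}+\eta)^2-b_{\vn,j}^2\big]
-\tfrac12\big[(b_{\vn,i}+\eta)^2-b_{\vn,i}^2\big].
\]
Thus \eqref{CC2} becomes
$\Delta_j\big(a_\vn+\tfrac12b_{\vn,i}^2\big)
=\Delta_i\big(a_\vn+\tfrac12b_{\vn,j}^2\big)$, and Lemma~\ref{lm:LW} applies.

For the third, \eqref{CC3} gives
$\Delta_i\log|a_{\vn,j}|=\Delta_j\log|c_{\vn-\ve_j}|$ wherever the logarithms
are defined. On the open subset of $\Omega$ where $A_jC\ne0$,
Lemma~\ref{lm:LW} yields $\partial_i\log|A_j|=\partial_j\log|C|$, which is the
required equation. In the interior of $\{A_j=0\}$ or of $\{C=0\}$, both sides
of the equation vanish. The remaining points of $\Omega$ lie on the boundaries
of these two relatively closed sets. They form a nowhere dense set, so the
equation holds there by continuity. \qed

\subsection{Remark on the case of fast convergence}
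If (ii) is assumed, even Lemma~\ref{lm:LW} can be skipped. The following second
proof of \cite[Theorem~3]{AK} keeps the original plan of substituting into the
compatibility conditions, but needs only the lattice values \eqref{rate}.

Let $f_\vn$ be one of the coefficients $a_{\vn,l}$, $b_{\vn,l}$, let $F$ be its
limit, and let $m\to\infty$, $\vn/m\to\vx\in\Omega$. Since $F(\vn)=F(\vn/m)$,
formula \eqref{rate} and the mean value theorem give
\[
m\,\Delta_kf_\vn
=m\Big[F\Big(\frac{\vn+\ve_k}{m}\Big)-F\Big(\frac{\vn}{m}\Big)\Big]+o(1)
\longrightarrow\partial_kF(\vx),\qquad 1\le k\le d.
\]
In view of \eqref{CC1}, conditions \eqref{CC2} and \eqref{CC3} read
\[
b_{\vn,j}\Delta_ib_{\vn,j}-b_{\vn,i}\Delta_jb_{\vn,i}
=(\Delta_j-\Delta_i)a_\vn,\qquad
c_{\vn-\ve_j}\Delta_ia_{\vn,j}=a_{\vn,j}\Delta_jc_{\vn-\ve_j}.
\]
Multiplying \eqref{CC1} and these two identities by $m$ and taking the limit,
we get \eqref{hom}. \qed

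\section{Special cases: $d=2$ and Angelesco systems}\label{s:special}

\subsection{Ordinary differential equations for $d=2$}
Here $S_1=[0,1]$, and we obtain the system of \cite[Theorem~4, part~1]{AK},
again without (ii).

\begin{corollary}
Let $\{\mu_1,\mu_2\}$ be in the multiple Nevai class, and put $B:=B_2-B_1$. On
every open interval where $A_1,A_2,B_1,B_2$ are continuously differentiable,
\begin{gather*}
B_1'=-(1-s)B',\qquad B_2'=sB',\qquad A_1'+A_2'+s(1-s)BB'=0,\\
sBA_1'+(1-s)A_1B'=0,\qquad (1-s)BA_2'+sA_2B'=0.
\end{gather*}
\end{corollary}

\begin{proof}
We have $\vd_1=1$ and $\vd_2=0$. Equation \eqref{PDE1} is
$sB_1'+(1-s)B_2'=0$, which gives the first two formulas. Inserting them into
\eqref{PDE2} gives the third. The last two are \eqref{PDE3} for $(i,j)=(2,1)$
and $(i,j)=(1,2)$.
\end{proof}

\subsection{The rate of convergence for Angelesco systems}
The first remark after Theorem~3 in \cite{AK} leaves open whether (ii) holds on
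the whole simplex for Angelesco systems with analytic weights. It does not,
because \eqref{rate} fails at the vertex $\vd_1$. We make no claim about the
rate at interior points.

\begin{proposition}\label{prop:rate}
Let $d\mu_j=\rho_j\,dx$ on $[\alpha_j,\beta_j]$, where each $\rho_j$ is
continuous and positive and
$\alpha_1<\beta_1<\alpha_2<\dots<\alpha_d<\beta_d$. Then
$b_{m\ve_1,2}-b_{m\ve_1,1}$ has a limit as $m\to\infty$, but does not approach
it at the rate $o(1/m)$.
\end{proposition}

\begin{proof}
Put $h_m:=\int P_{m\ve_1}\,d\mu_2$. This is positive, since the zeros of
$P_{m\ve_1}$ lie in $[\alpha_1,\beta_1]$. By \eqref{NNRR},
$P_{\vn+\ve_1}-P_{\vn+\ve_2}=(b_{\vn,2}-b_{\vn,1})P_\vn$. Taking $\vn=m\ve_1$
and integrating against $\mu_2$, we find
\[
b_{m\ve_1,2}-b_{m\ve_1,1}=h_{m+1}/h_m.
\]
The $P_{m\ve_1}$ are the monic orthogonal polynomials of $\mu_1$. By
Szeg\H{o}'s theorem \cite[Theorems~12.1.2 and~12.7.1]{Sz}, there is a positive
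continuous function $g$ such that, uniformly on $[\alpha_2,\beta_2]$,
\[
P_{m\ve_1}(x)=\big(g(x)+o(1)\big)\Phi(x)^m,\qquad
\Phi(x):=\tfrac12\Big(x-\tfrac{\alpha_1+\beta_1}2
+\sqrt{(x-\alpha_1)(x-\beta_1)}\Big).
\]
Both $\Phi$ and $\Phi'$ are positive on this interval. Hence Laplace's method
gives $h_m\sim\kappa L^m/m$, where $L:=\Phi(\beta_2)$ and
$\kappa:=(g\rho_2\Phi/\Phi')(\beta_2)>0$. In particular, $h_{m+1}/h_m\to L$.

If the error in this limit were $o(1/m)$, summing logarithms would give
$\log(h_mL^{-m})=o(\log m)$. This contradicts
$\log(h_mL^{-m})=-\log m+O(1)$.
\end{proof}

\end{document}
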